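# A Short Proof of the Classification of Fault-Tolerant Majority Automata on Regular Tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract:** McCann and Pippenger determined the regular two-dimensional tessellations on which majority voting can remember a bit at low fault rates, both for transient faults and for combined transient and manufacturing faults. We give a short, self-contained proof of their entire classification. For transient faults, we follow two errors backward in time, moving each away from the other, and apply the triangle inequality. For combined faults, we take a maximal tree of errors and apply Euler's formula. The proof needs no edge colorings, flows or auxiliary automata, and it does not invoke Toom's theorem.

## 1. Introduction

This paper gives a new proof of the main result of McCann and Pippenger [M]. We begin with their model, referring to [M] for its motivation.

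For $3\le p\le\infty$ and $2\le q<\infty$, let $G$ be the graph of the regular tessellation $\{p,q\}$, whose faces are $p$-gons and whose vertices have degree $q$ (see Coxeter [C]). For $p=\infty$, it is the $q$-regular tree. Each vertex is a *cell* holding one bit. At each time step, every cell adopts the majority state of its neighbors, casting a vote itself when $q$ is even. By symmetry we may suppose that the bit to be remembered is $0$. Thus all cells are in state $0$ at time $0$, and a cell in state $1$ is *in error*.

A *node* is a pair $(v,t)$ consisting of a cell and a time. Each node with $t\ge1$ suffers a *transient fault* with probability $\alpha$, and each cell suffers a *manufacturing fault* with probability $\beta$, all independently. A node $(v,t)$ with $t\ge1$ is *faulty* if it has a transient fault or $v$ has a manufacturing fault. This happens with probability $\varepsilon=1-(1-\alpha)(1-\beta)$. The states of faulty nodes are chosen by an adversary who knows all the faults.

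The tessellation *tolerates combined faults* if there is a $\delta<1/2$ such that, for all sufficiently small $\varepsilon$ and all adversaries, every node is in error with probability at most $\delta$. It *tolerates transient faults* if this holds under the restriction $\beta=0$.

Put
$$k=\lceil q/2\rceil,\qquad \kappa=2+\frac{2}{p-2},$$
with $\kappa=2$ when $p=\infty$. We shall use just two properties of the voting rule.

- **(A)** If $(v,t)$ is in error and is not faulty, then at least $k$ neighbors of $v$ are in error at time $t-1$.
- **(B)** If $v$ and at least $k$ of its neighbors are in error at time $t-1$, then the vote at $(v,t)$ yields $1$.

In this notation the classification takes the following form.

**Theorem 1.1:** (McCann and Pippenger [M]) *If $k<\kappa$, then $\{p,q\}$ does not tolerate transient faults. If $k=\kappa$, it tolerates transient faults but not combined faults. If $k>\kappa$, it tolerates combined faults, and hence also transient faults. Whenever faults are tolerated, the probability of error is $O(\varepsilon)$, uniformly over nodes and adversaries.*

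The following table shows that these are the three classes found in [M].

| | $k<\kappa$ | $k=\kappa$ | $k>\kappa$ |
|---|---|---|---|
| $p=3$ | $q\le6$ | $q=7,8$ | $q\ge9$ |
| $p=4$ | $q\le4$ | $q=5,6$ | $q\ge7$ |
| $5\le p<\infty$ | $q\le4$ | none | $q\ge5$ |
| $p=\infty$ | $q=2$ | $q=3,4$ | $q\ge5$ |

For transient faults, the positive results of [M] rest on Toom's stability theorem [T]. Its hypotheses are verified by constructing special edge colorings and, for $p=3$, by coupling the automaton to a sped-up version of itself. We replace all of this, Toom's theorem included, by one induction (Lemma 3.4). The decomposition into space-time components in that induction comes from Toom's proof, as simplified by Berman and Simon [B2] and Gács [G]. Closed walks as certificates of error appear in the "Toom cycles" of Swart, Szabó and Toninelli [S]. Our change is to measure progress by the distance between two points, instead of by a system of functions that sum to zero. The "spanning lemma" of [G] then becomes the triangle inequality, and the hypothesis to be checked follows from the hyperbolic law of cosines.

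For combined faults, [M] constructs explanation graphs for a weakened automaton and bounds their size by five separate assignments of flows, which require a detailed study of the spheres of $G$. We keep their idea of examining each cell at only one time, but need only a maximal tree and a bound on average degree. The use of such isoperimetric bounds is familiar from the work of Balogh, Peres and Pete [B1] on bootstrap percolation. The best possible bound was found by Häggström, Jonasson and Lyons [H1] and by Higuchi and Shirai [H2]; we prove a cruder one that suffices. Our negative results use the self-sustaining islands and pier-supported bridges of [M].

Parts of the theorem have since been approached in other ways. Bramson and Gray [B3] treat noisy majority voting in continuous time on trees with $q\ge5$, and Ding and Huang [D2] treat discrete time on trees with $q\ge3$. The closest later work is that of De Gaspari [D1], who handles trees by Toom contours and many hyperbolic tessellations by isoperimetric bounds. His conditions for majority voting do not cover $\{3,7\}$, $\{3,8\}$, $\{4,5\}$ or $\{4,6\}$. These three papers concern transient noise.

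Section 2 proves three geometric lemmas, assuming only Euler's formula and elementary hyperbolic geometry. Section 3 deals with transient faults and Section 4 with combined faults.

## 2. Regular Hyperbolic Tessellations

When $p<\infty$ and $k\ge\kappa$, we have $1/p+1/q<1/2$, and we draw $\{p,q\}$ in the hyperbolic plane with congruent regular faces. Our first lemma will be used for the positive result on transient faults.

**Lemma 2.1:** *If $k=\kappa$, there are a metric $d$ on the vertices and constants $\ell,\eta>0$ with the following properties. Adjacent vertices are at distance $\ell$. For any vertices $v$ and $w$, possibly equal, every set of $k$ neighbors of $v$ contains a vertex $u$ with*
$$d(u,w)\ge d(v,w)+\eta .$$

*Proof:* If $p=\infty$, then $k=2$, and we use distance in the tree, with $\ell=\eta=1$. Indeed, all neighbors of $v$ but at most one are farther from $w$ than $v$ is.

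Otherwise let $d$ be hyperbolic distance and $\ell$ the length of an edge. The center of a face, one of its vertices, and the midpoint of a side at that vertex form a right triangle with acute angles $\pi/p$ and $\pi/q$. Hence
$$\cosh(\ell/2)=\frac{\cos(\pi/p)}{\sin(\pi/q)}.$$

Put $\theta=(k-1)\pi/q<\pi/2$. The edges at $v$ are spaced at angles of $2\pi/q$, so an open sector of angle $2\theta$ contains at most $k-1$ of them. Thus for one of the $k$ given neighbors $u$, the edge $vu$ makes an angle of at least $\theta$ with the ray from $v$ toward $w$ (any ray, if $w=v$). With $r=d(v,w)$, the law of cosines gives
$$\cosh d(u,w)\ \ge\ \cosh\ell\cosh r-\sinh\ell\sinh r\cos\theta\ \ge\ \lambda\cosh r,$$
where $\lambda=\cosh\ell-\sinh\ell\cos\theta$. If $\lambda>1$, then $\lambda\cosh r\ge\cosh(r+\log\lambda)$, and we may take $\eta=\log\lambda$.

The inequality $\lambda>1$ is equivalent to $\cos\theta<\tanh(\ell/2)$, and so to $\sin\theta\cosh(\ell/2)>1$. For $p=4$ and $k=3$, this last product is $\sqrt2\cos(\pi/q)$, which exceeds $1$ because $q>4$. For $p=3$ and $k=4$, it is $2\cos^2(\pi/q)-\frac12$, which exceeds $1$ because $q>6$. ∎

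The other two lemmas will be used for combined faults.

**Lemma 2.2:** *If $k>\kappa$, there is a constant $D<k$ such that every finite subgraph of $G$ has average degree at most $D$.*

*Proof:* For $p=\infty$, take $D=2$. For $p<\infty$, we shall show that
$$D=2+\frac{2}{p-2-2/(q-2)}$$
will serve. This expression decreases in both $p$ and $q$. At $\{5,5\}$, $\{4,7\}$ and $\{3,9\}$ its values are $20/7<3$, $13/4<4$ and $24/5<5$. So $D<k$ in every case.

Let $H$ be a finite subgraph with average degree greater than $2$. Repeatedly delete vertices of degree at most $1$, and pass to a component of greatest average degree. Then add all vertices and edges of $G$ lying inside bounded faces of $H$. None of these steps lowers the average degree; in the last step, no degree falls and every new vertex has degree $q$. Now $H$ is connected, its degrees are at least $2$, its bounded faces are $p$-gons, and every vertex not on its outer face has degree $q$.

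Let $H$ have $n$ vertices and $e$ edges, and let the walk around its outer face have length $b$. By Euler's formula there are $e-n+1$ bounded faces, and at most $b$ vertices lie on the outer face. Summing first the degrees of the faces and then those of the vertices, we obtain
$$2e\ge p(e-n)+b,\qquad 2e\ge qn-(q-2)b.$$
Eliminating $b$ gives $\bigl((p-2)(q-2)-2\bigr)e\le(pq-2p-q)n$, which is $2e/n\le D$. ∎

**Lemma 2.3:** *If $k=\kappa$, there are sets $B_i$ $(i\in\mathbf Z)$, each of one or two vertices, such that no vertex lies in infinitely many of them, and every vertex of $B_i$ has at least $k$ neighbors in $B_{i-1}\cup B_i\cup B_{i+1}$.*

*Proof:* For $p=\infty$, take the successive vertices of a two-way infinite path.

Otherwise let $e_0$ and $e_1$ be two sides of a face, opposite sides if $p=4$, and consider the line through their midpoints. The half-turn about the midpoint of $e_1$ preserves both this line and the tessellation, and it carries $e_0$ to a side $e_2$ of the next face. Continuing in both directions, we obtain a row of faces separated by edges $e_i$ $(i\in\mathbf Z)$. These edges are distinct, since their midpoints are equally spaced along the line. So no vertex lies on infinitely many of them.

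If $p=4$, the $e_i$ are the rungs of a ladder, and the sets $B_i=e_i$ give each vertex three neighbors. If $p=3$, each half-turn exchanges the ends of its edge, so the $e_i$ form a zigzag $e_i=\{v_i,v_{i+1}\}$ in which any three successive vertices span a face. Then $v_{i-2},v_{i-1},v_{i+1},v_{i+2}$ are four consecutive neighbors of $v_i$, and we take $B_i=e_{2i}$. ∎

## 3. Results for Transient Faults

We begin with the negative result. Once the manufacturing faults are given, call a finite set $I$ of cells *self-sustaining* if each of its cells either has a manufacturing fault or has at least $k$ neighbors in $I$.

**Lemma 3.1:** *Suppose that $\alpha>0$, and that the cell $a$ almost surely belongs to a self-sustaining set. If the adversary puts every faulty node in error, then the probability that $(a,t)$ is in error tends to $1$ as $t\to\infty$.*

*Proof:* Condition on the manufacturing faults, and fix such a set $I$. Almost surely there is a time at which all cells of $I$ suffer transient faults. By (B), they all remain in error from then on. ∎

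**Theorem 3.2:** *If $k<\kappa$, then $\{p,q\}$ does not tolerate transient faults.*

*Proof:* Lemma 3.1 applies with the following sets. If $q=2$, take the ends of an edge. If $q\in\{3,4\}$ and $p<\infty$, take the vertices of a face. If $q\in\{5,6\}$ and $p=3$, take a vertex and all its neighbors. ∎

Both positive results will end with the same count. Let $\Gamma$ be the graph on the nodes that joins $(v,t)$ to $(u,t-1)$ whenever $u$ and $v$ are adjacent. Its degrees are at most $2q$.

**Lemma 3.3:** *Suppose that there is a positive integer $C$, depending only on the tessellation, with the following property. Whenever a node $z$ is in error, there are an $m\ge1$ and a walk in $\Gamma$ from $z$, of length at most $Cm$, that visits $m$ distinct faulty nodes. If $\beta>0$, suppose also that these nodes belong to distinct cells. Then every node is in error with probability $O(\varepsilon)$.*

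*Proof:* Extend the walk to length exactly $Cm$. There are at most $(2q)^{Cm}$ such walks from $z$, and at most $2^{Cm+1}$ ways to select the $m$ nodes on each. Faults at the selected nodes are independent, so all are faulty with probability at most $\varepsilon^m$. Hence $z$ is in error with probability at most
$$2\sum_{m\ge1}\bigl((4q)^C\varepsilon\bigr)^m=O(\varepsilon).\qquad ∎$$

Now suppose that $k=\kappa$, and fix the faults and the adversary's choices. Take $d$, $\ell$ and $\eta$ from Lemma 2.1, and define the distance between two nodes to be that between their cells.

If $(v,s)$ is in error and is not faulty, its *causes* are the nodes $(u,s-1)$ in error with $u$ adjacent to $v$. By (A), it has at least $k$ causes. Faulty nodes have none. Let $W_t$ be the undirected subgraph of $\Gamma$ consisting of the nodes in error at times up to $t$, each joined to its causes.

**Lemma 3.4:** *Let $x$ and $y$ be nodes at time $t$, possibly equal, in the same component of $W_t$. Then there is a walk from $x$ to $y$ in $W_t$ whose length $L$ and number $m$ of distinct faulty nodes satisfy*
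$$d(x,y)+\eta L\le c\,(m-1),\qquad\text{where } c=2\ell+2\eta .$$

*Proof:* We use induction on $t$, noting that $W_0$ is empty. If $x$ or $y$ is faulty, then it is isolated in $W_t$. In that case $x=y$, and we take the trivial walk, with $L=0$ and $m=1$.

Otherwise Lemma 2.1 provides a cause $x'$ of $x$ with $d(x',y)\ge d(x,y)+\eta$. It then provides a cause $y'$ of $y$ with $d(x',y')\ge d(x',y)+\eta$. Thus
$$d(x,y)+2\eta\le d(x',y').\tag{3.1}$$

Among the walks from $x'$ to $y'$ in $W_t$, choose one with the fewest visits to time $t$, say $n-1$ visits. These visits cut it into $n$ pieces lying in $W_{t-1}$. The pieces lie in *different* components of $W_{t-1}$, since otherwise a shortcut would save a visit.

Let the $i$-th piece run from $x_i$ to $y_i$. These nodes are at time $t-1$, with $x_1=x'$ and $y_n=y'$. Since $y_i$ and $x_{i+1}$ are causes of a common node, they are at distance at most $2\ell$. The triangle inequality therefore gives
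$$d(x',y')\le\sum_{i=1}^n d(x_i,y_i)+2\ell(n-1).\tag{3.2}$$

Replace the $i$-th piece by the walk from $x_i$ to $y_i$ supplied by the inductive hypothesis, with parameters $L_i$ and $m_i$. Then attach $x$ at the beginning and $y$ at the end. The resulting walk has length $L=\sum_iL_i+2n$. It has $m=\sum_im_i$ distinct faulty nodes, because the new pieces lie in different components and the nodes visited at time $t$ are not faulty. By (3.1) and (3.2),
$$
\begin{aligned}
d(x,y)+\eta L
&\le\sum_{i=1}^n\bigl(d(x_i,y_i)+\eta L_i\bigr)+(2\ell+2\eta)(n-1)\\
&\le c\sum_{i=1}^n(m_i-1)+c\,(n-1)=c\,(m-1).\qquad ∎
\end{aligned}
$$

**Theorem 3.5:** *If $k=\kappa$, then $\{p,q\}$ tolerates transient faults, with probability of error $O(\varepsilon)$.*

*Proof:* If $z$ is in error, apply Lemma 3.4 with $x=y=z$. The resulting walk has $0\le\eta L\le c(m-1)$. Thus $m\ge1$, and Lemma 3.3 applies with $C=\lceil c/\eta\rceil$. ∎

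## 4. Results for Combined Faults

Again we take the negative result first.

**Theorem 4.1:** *If $k=\kappa$, then $\{p,q\}$ does not tolerate combined faults.*

*Proof:* Let $\alpha,\beta>0$, take the sets of Lemma 2.3, and let $a\in B_0$. The sets with positive index include infinitely many that are pairwise disjoint, as do those with negative index. Each set consists entirely of cells with manufacturing faults with probability at least $\beta^2$. Almost surely, therefore, this happens for some $B_i$ and $B_j$ with $i<0<j$. Then $B_i\cup B_{i+1}\cup\dots\cup B_j$ is a self-sustaining set containing $a$, and Lemma 3.1 applies. ∎

For $p=3$, the argument in [M] uses a ladder of quadrilaterals, which guarantees only three of the four neighbors required. The row of triangles in Lemma 2.3 supplies all four.

**Theorem 4.2:** *If $k>\kappa$, then $\{p,q\}$ tolerates combined faults, with probability of error $O(\varepsilon)$.*

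*Proof:* Suppose that $(a,t)$ is in error. Consider the trees $T\subseteq G$ rooted at $a$ in which every vertex $v$ is in error at time $t-h(v)\ge0$, where $h(v)$ is the depth of $v$ in $T$. The single vertex $a$ is such a tree, and all such trees lie within $t$ steps of $a$. So we may choose a maximal one, $T$. Let it have $n$ vertices, and let the node $(v,t-h(v))$ be faulty for $m$ of them.

By (A), each of the other $n-m$ vertices $v$ has at least $k$ neighbors in error at time $t-h(v)-1$. All these neighbors belong to $T$, since one that did not could be attached to $v$ as a new leaf. Applying Lemma 2.2 to the subgraph of $G$ induced by the vertices of $T$, we find
$$k(n-m)\le Dn,\qquad\text{that is,}\qquad n\le\frac{k}{k-D}\,m .$$
In particular, $m\ge1$.

Walk around $T$ from $a$, crossing each edge twice, and replace each vertex $v$ by the node $(v,t-h(v))$. This gives a walk in $\Gamma$ from $(a,t)$, of length $2(n-1)$, that visits $m$ faulty nodes belonging to distinct cells. Lemma 3.3 applies with $C=\lceil 2k/(k-D)\rceil$, for $\beta=0$ as well as for $\beta>0$. ∎

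Theorems 3.2, 3.5, 4.1 and 4.2 together prove Theorem 1.1.

## 5. Conclusion

Each positive half of the classification has been reduced to one geometric property. Transient faults are tolerated if any $k$ neighbors of a vertex include one that is farther, by a fixed amount, from any prescribed vertex. Combined faults are tolerated if the average degrees of finite subgraphs are bounded by a constant less than $k$.

The deductions from these properties use neither planarity nor symmetry. They apply to any graph of bounded degree (with edges of bounded length, in the first case), and to any transition rule that satisfies (A), whether or not it is monotone.

## 6. References

[B1] J. Balogh, Y. Peres and G. Pete, "Bootstrap Percolation on Infinite Trees and Non-Amenable Groups", *Combinatorics, Probability and Computing*, 15 (2006) 715–730.

[B2] P. Berman and J. Simon, "Investigations of Fault-Tolerant Networks of Computers", *Proceedings of the 20th ACM Symposium on Theory of Computing*, 1988, pp. 66–77.

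[B3] M. Bramson and L. F. Gray, "The Majority Vote Process and Other Consensus Processes on Trees", *Annals of Applied Probability*, 31:1 (2021) 169–198.

[C] H. S. M. Coxeter, "Regular Honeycombs in Hyperbolic Space", *Proceedings of the International Congress of Mathematicians, 1954*, North-Holland, 1956, v. III, pp. 155–169.

[D1] D. De Gaspari, "Fredrickson–Andersen Model and Noisy Majority Vote Process on Nonamenable Graphs", arXiv:2508.06935, 2025.

[D2] J. Ding and F. Huang, "Non-Ergodicity for the Noisy Majority Vote Process on Trees", arXiv:2501.16202, 2025.

[G] P. Gács, "A New Version of Toom's Proof", arXiv:2105.05968, 2021.

[H1] O. Häggström, J. Jonasson and R. Lyons, "Explicit Isoperimetric Constants and Phase Transitions in the Random-Cluster Model", *Annals of Probability*, 30 (2002) 443–473.

[H2] Y. Higuchi and T. Shirai, "Isoperimetric Constants of $(d,f)$-Regular Planar Graphs", *Interdisciplinary Information Sciences*, 9 (2003) 221–228.

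[M] M. McCann and N. Pippenger, "Fault Tolerance in Cellular Automata at Low Fault Rates", arXiv:1207.5550, 2012.

[S] J. M. Swart, R. Szabó and C. Toninelli, "Peierls Bounds from Toom Contours", arXiv:2202.10999, 2022.

[T] A. L. Toom, "Stable and Attractive Trajectories in Multicomponent Systems", in: R. L. Dobrushin and Ya. G. Sinai (Eds.), *Multicomponent Random Systems*, Marcel Dekker, 1980, pp. 549–575.
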